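\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\fD}{\mathring{\Delta}}
\newcommand{\fW}{\mathring{W}}
\newcommand{\fI}{\mathring{I}}
\newcommand{\pim}{\Delta^{im}_+}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\str}[1]{\langle #1\rangle}

\title[Convex orders on affine root systems]
{A short proof of the classification\\
of convex orders on affine root systems}
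\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ito's classification of the
convex orders on the positive roots of an untwisted affine Lie algebra.
An order is studied through its initial segments, and these are
determined by one elementary rule about strings of roots. No earlier
result on infinite biconvex sets or on infinite reduced words is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be an untwisted affine Lie algebra with root system
$\De$, positive roots $\De_+$, and positive imaginary roots
$\pim=\{\de,2\de,\dots\}$. A total order on $\De_+$ is \emph{convex}
when each root $\be+\ga$, with $\be,\ga\in\De_+$ not both imaginary,
lies strictly between $\be$ and $\ga$. An \emph{infinite reduced word}
of a Coxeter system is an infinite sequence of simple reflections whose
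finite prefixes are all reduced.

Our aim is to reprove K.~Ito's classification of convex orders
\cite[Theorems 7.3 and 7.9, Corollary 7.10]{I1}, in its original
generality and with its original parameters. These orders matter
because they govern the bases of Poincar\'e--Birkhoff--Witt type of the
positive part of $U_q(\mathfrak g)$, and through them the product
formulas for the universal $R$-matrix (cf.\ \cite{Be,I3,MT}).

For a finite root system, P.~Papi \cite{P} identified convex orders with
reduced expressions of the longest element. In the affine case,
J.~Beck \cite{Be} worked with orders given by two infinite reduced words,
one on each side of the imaginary roots. Ito found the general answer.
The roots preceding $\de$ form a maximal real biconvex set $M$. A convex
order on $M$ consists of finitely many rows, and the rows are read off
from infinite reduced words of smaller and smaller affine Weyl groups.

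The proof in \cite{I1} has two layers. The first is the companion paper
\cite{I2}, which parametrizes all infinite real biconvex sets and
describes an action of the Weyl group on classes of infinite reduced
words; see also P.~Cellini and P.~Papi \cite{CP}. The second uses that
action to compare nested biconvex sets, and then cuts and glues convex
orders along them. Later M.~Dyer, and independently G.~Barkley and
D.~Speyer, classified the wider family of biclosed sets (see \cite{BS}).
Building on Dyer's results, W.~Wang and R.~Wang \cite{WW} determined the
order types of the reflection orders of affine Weyl groups.

In this paper each layer is replaced by a short argument.
First, the order itself supplies the positive system $P$ of the finite
root system that lies under $M$, so only biconvex subsets $C$ of a known
$M$ have to be understood. Call $\vep\in P$ \emph{full} if $C$ contains
every positive root $\vep+m\de$. Then, for $\vep,\eta,\vep+\eta\in P$,
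\begin{equation}\label{rule}
 \vep+\eta\ \text{is full}\iff \vep\ \text{is full or}\ \eta\
 \text{is full}.
\end{equation}
So fullness is decided on the simple roots of $P$, and the shape of $C$
follows at once (Theorem \ref{shape}). Second, an order on $M$ is convex
exactly when its initial segments are biconvex (Lemma \ref{segments}).
The initial segments of Ito's orders are lexicographic half-spaces, so
nothing has to be glued. In particular, no group action on infinite
words, no translation elements, and no rule for recomputing parameters
from one row to the next are needed. We import only textbook facts on
root systems, which are recalled in Section 3.

The classification is Ito's; what we contribute is the shorter route.
Several ingredients have earlier sources. Lemma \ref{segments} is the
analogue of a familiar criterion for Dyer's reflection orders
(cf.\ \cite{D}, \cite[\S2.2]{WW}), and half of it is in
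\cite[Lemma 3.4]{I1}. Lemma \ref{step} is the classical argument for
finite biconvex sets (cf.\ \cite{P}). The statement of Theorem
\ref{shape} is contained in \cite{I2} and \cite{BS}. Sorting the strings
$\vep+\Z\de$ by whether they meet a set infinitely often is a standard
device (cf.\ \cite{BS,WW}, and \cite{LP} in type $A$), and so is the use
of linear forms to produce biconvex sets (cf.\ \cite{BKT,BS}). The proof
of Theorem \ref{split} and the well-ordering step in Theorem \ref{main}
follow Ito's ideas.

Section 2 defines biconvex sets and convex orders, and Section 3 fixes
notation. Section 4 determines the biconvex subsets of $M$ and relates
them to infinite reduced words. Section 5 treats chains of such subsets.
The classification is proved in Section 6.

\section{Definitions of biconvex sets and convex orders}

Write $\N=\{1,2,\dots\}$ and fix a subset $A\subset\De_+$. Recall that
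twice a real root is never a root.

\begin{defn}
A subset $B\subset A$ is \emph{convex in $A$} if it satisfies C(i) below
for all $\be,\ga\in A$ with $\be+\ga\in A$. It is \emph{biconvex in $A$}
if it satisfies C(ii) as well.
\begin{itemize}
\item[C(i)] If $\be\in B$ and $\ga\in B$, then $\be+\ga\in B$.
\item[C(ii)] If $\be+\ga\in B$, then $\be\in B$ or $\ga\in B$.
\end{itemize}
The set $B$ is \emph{real} if it contains no imaginary root.
\end{defn}

For any real linear forms $f,g$, the \emph{lexicographic half-space}
\begin{equation}\label{half}
 H_A(f,g):=\{\,\be\in A\mid f(\be)<0,\ \text{or}\ f(\be)=0\
 \text{and}\ g(\be)<0\,\}
\end{equation}
is biconvex in $A$, since both the defining condition and its negation
are preserved by addition. Taking $g=0$ gives ordinary half-spaces.

\begin{defn}
A total order $\preceq$ on $B\subset A$ is a \emph{convex order}
(relative to $A$) if the following hold whenever $\be\in B$, $\ga\in A$
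and $\be+\ga\in B$.
\begin{itemize}
\item[CO(i)] If $\ga\in B$, $\be\prec\ga$, and $\be,\ga$ are not both
imaginary, then $\be\prec\be+\ga\prec\ga$.
\item[CO(ii)] If $\ga\notin B$, then $\be\prec\be+\ga$.
\end{itemize}
The reverse of a convex order is an \emph{opposite convex order}.
An \emph{initial segment} is a subset containing all predecessors of its
elements. A total order is of \emph{$n$-row type} if it is a
concatenation of $n$ \emph{rows}, each isomorphic to $\N$. The order
then determines $n$ and the rows.
\end{defn}

\begin{lem}\label{segments}
Let $B$ be real and biconvex in $A$. A total order on $B$ is convex if
and only if all its initial segments are biconvex in $A$.
\end{lem}

\begin{proof}
Let $\al=\be+\ga$ with $\al,\be,\ga\in A$. If $\be,\ga\in B$, then
$\be\ne\ga$ since $B$ is real.

Assume that the order is convex, and let $C$ be an initial segment.
If $\be,\ga\in C$, then $\al$ lies in $B$ and precedes one of $\be,\ga$,
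so $\al\in C$. If $\al\in C$, then at least one summand lies in $B$.
The least such summand precedes $\al$, by CO(i) or CO(ii), and so it
lies in $C$.

Assume that the initial segments are biconvex, and let $\al\in B$.
By C(ii) for the segment ending at $\al$, some summand lies in $B$ and
precedes $\al$. If both summands lie in $B$, then $\al$ precedes the
greater one, by C(i) for the segment ending there. These two statements
give CO(i) and CO(ii).
\end{proof}

\section{Notation for untwisted affine root systems}

Let $\fD$ be the underlying finite root system, with simple roots
$\al_i$ $(i\in\fI)$ and Weyl group $\fW$. The elements of $\De$ are the
non-zero vectors $\be=\bar\be+m\de$ with $\bar\be\in\fD\cup\{0\}$ and
$m\in\Z$. Such a root is positive if $m>0$, or if $m=0$ and
$\bar\be\in\fD_+$. We regard the height $\mathrm{ht}$ as a linear form on
the span of $\De$. The \emph{string} over $\vep\in\fD$ is
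$\str{\vep}:=(\vep+\Z\de)\cap\De_+$, and $\str{P}$ denotes the union of
the strings over a subset $P\subset\fD$.

For $K\subset\fI$, let $\fD_K$ and $\fW_K$ be the standard parabolic
subsystem and subgroup. Put
\[
 \De_K:=\{\be\in\De\mid\bar\be\in\fD_K\cup\{0\}\},\qquad
 \De_K(v,\pm):=\str{v\fD_{K\pm}}\quad(v\in\fW_K),
\]
where a subscript $\pm$ selects the positive or negative roots.
Let $\Pi_K$ consist of the $\al_k$ $(k\in K)$ and the roots $\de-\theta$,
where $\theta$ runs over the highest roots of the irreducible components
of $\fD_K$. The reflections in these roots form a set $S_K$ and generate
a group $W_K$. Write $\al_s\in\Pi_K$ for the root of $s\in S_K$, and put
\[
 \Phi_K(y):=\{\be\in\De_{K+}\mid y^{-1}\be<0\}\qquad(y\in W_K).
\]

Each component of $\fD_K$ gives an untwisted affine root system, whose
Weyl group fixes $\de$ and the roots of the other components. The pair
$(W_K,S_K)$ is the product of these Coxeter systems; let $\ell$ be its
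length function. The following standard facts therefore hold, component
by component.
\begin{itemize}
\item[(F1)] Each $s\in S_K$ permutes $\De_{K+}\setminus\{\al_s\}$.
Hence $\Phi_K(ys)=\Phi_K(y)\amalg\{y\al_s\}$ whenever $y\al_s>0$.
\item[(F2)] The set $\Phi_K(y)$ has $\ell(y)$ elements and determines $y$.
\item[(F3)] Each real root in $\De_{K+}\setminus\Pi_K$ is a sum of two
elements of $\De_{K+}$.
\item[(F4)] If $P\subset\fD_K$ satisfies $(P+P)\cap\fD_K\subset P$ and
$P\cap(-P)=\emptyset$, then $P$ lies in a positive system of $\fD_K$.
\end{itemize}
For (F1) and (F2) see \cite[Chapter 3]{K} or \cite[Chapters 4, 5]{H}.
Fact (F3) holds because the positive part of a Kac--Moody algebra is
generated by its simple root vectors \cite[\S1.3]{K}. Fact (F4) is
\cite[VI, \S1.7, Proposition 22]{Bo}.

For a sequence $\bs=(\bs(p))_{p\in\N}$ in $S_K$, put $z_{\bs}(0):=1$ and
\[
 z_{\bs}(p):=\bs(1)\cdots\bs(p),\qquad
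 \phi_{\bs}(p):=z_{\bs}(p-1)\al_{\bs(p)}.
\]
Let $\mathcal W_K^\infty$ be the set of infinite reduced words, that is,
of those $\bs$ with $\ell(z_{\bs}(p))=p$ for all $p$. For such a word put
$\Phi_K^\infty(\bs):=\{\phi_{\bs}(p)\mid p\in\N\}$.

From now on a non-empty set $J\subset\fI$ is fixed, and $A=\De_{J+}$
unless another set is named. For orders on subsets of $\De_{J+}$, the
choice $A=\De_+$ made in \cite{I1} gives the same notion of convexity,
because a root which is a difference of two elements of $\De_J$ lies in
$\De_J$.

Given $w\in\fW_J$ and $K\subset J$, write $w=w^Kw_K$, where
$w_K\in\fW_K$ and $w^K$ is the shortest element of $w\fW_K$. Put
\[
 M:=\De_J(w,-),\qquad U_K:=M\setminus w\De_K .
\]
The element $w^K$ fixes $\de$ and preserves the sign of each root in
$\fD_K$, so it preserves the sign of each root in $\De_K$. Hence
\begin{equation}\label{levi}
 w\De_K\cap\De_+=w^K\De_{K+},\qquad
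 M=U_K\amalg w^K\De_K(w_K,-).
\end{equation}

\section{Real biconvex sets and infinite reduced words}

In this section and the next, $w\in\fW_J$ is fixed.

\begin{lem}\label{step}
Let $B$ be real and biconvex in $\De_{K+}$. If $y\in W_K$ and
$\Phi_K(y)\subsetneq B$, then there is an $s\in S_K$ with
\[
 \Phi_K(ys)=\Phi_K(y)\amalg\{y\al_s\}\subset B.
\]
In particular, if $B$ is finite, then $B=\Phi_K(x)$ for some $x\in W_K$.
\end{lem}

\begin{proof}
Since $B\ne\Phi_K(y)$, there is an $\al\in\De_{K+}$ with $y\al\in B$.
Take one of least height. By (F1) it suffices to show that $\al\in\Pi_K$.
Otherwise $\al=\be+\ga$ with $\be,\ga\in\De_{K+}$, by (F3). If $y\be$ and
$y\ga$ are positive, one of them lies in $B$ by C(ii). If, say, $y\ga<0$,
then $-y\ga\in\Phi_K(y)\subset B$, so $y\be=y\al+(-y\ga)\in B$ by C(i).
Both cases contradict the choice of $\al$. For the last assertion, start
from $y=1$ and repeat.
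\end{proof}

\begin{defn}
For $K\subset J$ and $y\in W_K$, put
\[
 \nabla(K,y):=U_K\amalg w^K\Phi_K(y).
\]
Thus $\nabla(J,1)=\emptyset$ and $\nabla(\emptyset,1)=M$.
\end{defn}

\begin{lem}\label{nabla}
The set $\nabla(K,y)$ is biconvex and determines the pair $(K,y)$.
If $\nabla(K,y)\subset\nabla(L,z)$, then $K\supset L$, and the difference
of the two sets is finite if and only if $K=L$.
\end{lem}

\begin{proof}
Define a linear form $f_K$ on the span of $\De_J$ by $f_K(\de)=0$,
$f_K(w\al_j)=0$ for $j\in K$, and $f_K(w\al_j)=1$ for $j\in J\setminus K$.
On $\De_{J+}$ it is negative exactly on $U_K$, and it vanishes exactly on
$w^K\De_{K+}$ by \eqref{levi}. Therefore
\begin{equation}\label{lex}
 \nabla(K,y)=H_{\De_{J+}}\bigl(f_K,\ \mathrm{ht}\circ(w^Ky)^{-1}\bigr),
\end{equation}
which is biconvex. An index $j\in J$ lies in $K$ exactly when
$\str{-w\al_j}\cap\nabla(K,y)$ is finite. Together with (F2), this gives
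the other assertions.
\end{proof}

The following converse is the main step.

\begin{thm}\label{shape}
Every biconvex set $C\subset M$ equals $\nabla(K,y)$ for a unique pair
$(K,y)$.
\end{thm}

\begin{proof}
We have $M=\str{P}$, where $P=w\fD_{J-}$ is the positive system with
simple roots $-w\al_j$ $(j\in J)$. Call $\vep\in P$ \emph{full} if
$\str{\vep}\subset C$. We claim:
\begin{itemize}
\item[$(*)$] if $\str{\vep}\cap C$ is infinite, $\eta\in P\cup\{0\}$ and
$\vep+\eta\in P$, then $\vep+\eta$ is full.
\end{itemize}
Indeed, given $\be\in\str{\vep+\eta}$, choose $\al\in\str{\vep}\cap C$
with a larger coefficient of $\de$. Then $\al-\be=-\eta+k\de$ with $k>0$.
This is an element of $\De_{J+}$ outside $M$, hence outside $C$.
Applying C(ii) to $\al=\be+(\al-\be)$ gives $\be\in C$, as claimed.

Now let $\vep,\eta,\vep+\eta\in P$. If $\vep$ or $\eta$ is full, so is
$\vep+\eta$, by $(*)$. If neither is full, pick
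$\be\in\str{\vep}\setminus C$ and $\ga\in\str{\eta}\setminus C$. Then
$\be+\ga\in\str{\vep+\eta}\setminus C$ by C(ii). This proves
\eqref{rule}.

Each non-simple root of $P$ is a sum of two roots of $P$. By
\eqref{rule} and induction on the height in $P$, a root of $P$ is full if
and only if its support contains a full simple root. Put
\[
 K:=\{j\in J\mid -w\al_j\ \text{is not full}\}.
\]
Then the full roots are those of $P\setminus w\fD_K$, and their strings
make up $U_K$. Each of the other strings meets $C$ in a finite set, by
$(*)$ with $\eta=0$. So \eqref{levi} gives $C=U_K\amalg w^KF$, where
$F:=\{\be\in\De_{K+}\mid w^K\be\in C\}$ is finite and real. The set $F$
inherits C(i) and C(ii) in $\De_{K+}$ from $C$. Hence $F=\Phi_K(y)$ for
some $y$, by Lemma \ref{step}. Uniqueness is part of Lemma \ref{nabla}.
\end{proof}

\begin{prop}\label{row}
Suppose that $C=\nabla(K,y)\subset M$. For a sequence $(\be_p)_{p\in\N}$
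in $M$, the following are equivalent:
\begin{itemize}
\item[(i)] the $\be_p$ are distinct and outside $C$, and
$C\cup\{\be_1,\dots,\be_p\}$ is biconvex for every $p$;
\item[(ii)] there is an $\bs\in\mathcal W_K^\infty$ with
$\be_p=w^Ky\,\phi_{\bs}(p)$ for every $p$.
\end{itemize}
The word $\bs$ in {\rm(ii)} is unique.
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). By Theorem \ref{shape} and Lemma \ref{nabla},
$C\cup\{\be_1,\dots,\be_p\}=\nabla(K,x_p)$ with the same $K$, where
$x_p\in W_K$ and $x_0=y$. Thus
$\Phi_K(x_p)=\Phi_K(x_{p-1})\amalg\{(w^K)^{-1}\be_p\}$.
Lemma \ref{step} and (F2) give $\bs(p)\in S_K$ with
\[
 x_p=x_{p-1}\bs(p),\qquad \be_p=w^Kx_{p-1}\al_{\bs(p)}.
\]
So $\be_p=w^Ky\,\phi_{\bs}(p)$. The word is reduced because
$\ell(yz_{\bs}(p))=\ell(y)+p$, by (F2).

(ii)$\Rightarrow$(i). Each $y\phi_{\bs}(p)$ is positive, since $w^K$
preserves signs on $\De_K$. By (F1) and induction,
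$\nabla(K,yz_{\bs}(p))=C\amalg\{\be_1\}\amalg\dots\amalg\{\be_p\}$.
This set is biconvex by Lemma \ref{nabla}.

Finally, $\be_p$ and $\bs(1),\dots,\bs(p-1)$ determine $\al_{\bs(p)}$,
which proves uniqueness.
\end{proof}

\section{Chains of real biconvex sets}

\begin{defn}\label{param}
Let $n\in\N$. An \emph{$n$-chain} is a sequence of biconvex sets
$\emptyset=C_0\subset C_1\subset\dots\subset C_n=M$ in which every
$C_i\setminus C_{i-1}$ is infinite.

Let $\mathcal S_n(J,w)$ be the set of pairs $(K_\bullet,y_\bullet)$,
where
\[
 J=K_0\supsetneq K_1\supsetneq\dots\supsetneq K_n=\emptyset,\qquad
 y_i\in W_{K_i},\qquad y_0=1,
\]
and where the following hold for $1\le i\le n$:
\begin{itemize}
\item[Q(i)] $\Phi_{K_i}(y_i)\subset\De_{K_i}(w_{K_i},-)$;
\item[Q(ii)] $w^{K_{i-1}}\Phi_{K_{i-1}}(y_{i-1})\cap w^{K_i}\De_{K_i+}
\subset w^{K_i}\Phi_{K_i}(y_i)$.
\end{itemize}
For such a pair write $C_i:=\nabla(K_i,y_i)$. Let $\mathcal T_n(J,w)$ be
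the set of triples $(K_\bullet,y_\bullet,\bs_\bullet)$, where
$(K_\bullet,y_\bullet)\in\mathcal S_n(J,w)$ and the words
$\bs_{i-1}\in\mathcal W^\infty_{K_{i-1}}$ satisfy
\begin{equation}\label{triple}
 C_i=C_{i-1}\amalg w^{K_{i-1}}y_{i-1}\Phi^\infty_{K_{i-1}}(\bs_{i-1})
 \qquad(1\le i\le n).
\end{equation}
Both sets are empty for $n>\sharp J$. Put
$\mathcal T(J,w):=\coprod_{n=1}^{\sharp J}\mathcal T_n(J,w)$.
\end{defn}

\begin{rem}
These are the parameter sets of \cite[Definitions 6.8 and 6.11]{I1}.
Condition \eqref{triple} is obtained by substituting equation (6.7) of
that paper into its equation (6.6).
\end{rem}

\begin{prop}\label{chains}
The map $(K_\bullet,y_\bullet)\mapsto(C_0,\dots,C_n)$ is a bijection from
$\mathcal S_n(J,w)$ onto the set of $n$-chains.
\end{prop}

\begin{proof}
By Theorem \ref{shape} and Lemma \ref{nabla}, the $n$-chains correspond
bijectively to the sequences $(K_i,y_i)$ running from $(J,1)$ to
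$(\emptyset,1)$ such that $K_{i-1}\supsetneq K_i$ and
$C_{i-1}\subset C_i\subset M$ for all $i$. By \eqref{levi}, the inclusion
$C_i\subset M$ is Q(i). Suppose that this holds for all $i$. Since
$C_i\supset U_{K_i}=M\setminus w^{K_i}\De_{K_i+}$, the inclusion
$C_{i-1}\subset C_i$ may be tested inside $w^{K_i}\De_{K_i+}$. That set
meets neither $U_{K_i}$ nor its subset $U_{K_{i-1}}$, so the test is
Q(ii).
\end{proof}

The next proposition is not needed for the bijections of Section 6.
It adds that every chain comes from some convex order.

\begin{prop}\label{exist}
Every element of $\mathcal S_n(J,w)$ extends to an element of
$\mathcal T_n(J,w)$.
\end{prop}

\begin{proof}
Fix $i$, and put $K=K_{i-1}$ and $y=y_{i-1}$. Then $C_i=U_K\amalg w^KB$
for an infinite real set $B$ with $\Phi_K(y)\subset B\subset\De_{K+}$.
By \eqref{lex} for $C_i$, we have $B=H_{\De_{K+}}(f,g)$, where $f$ is
integral on roots, $f(\de)=0$ and $g(\de)>0$. Now $\De_{K+}$ is a finite
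union of progressions $\be,\be+\de,\be+2\de,\dots$. Hence $g\ge-c$ on
$\De_{K+}$ for some $c\in\N$, and the biconvex sets
\[
 B_t:=\{\be\in\De_{K+}\mid tf(\be)+g(\be)<0\}\qquad(t=c,c+1,\dots)
\]
are finite. They contain no root with $f(\be)>0$, so they increase with
$t$ and have union $B$. Discard the finitely many $B_t$ that do not
contain $\Phi_K(y)$. Starting from $\Phi_K(y)$, use Lemma \ref{step} to
fill up the others in turn, one root at a time. This gives a sequence
$\bs$ in $S_K$ such that the roots $y\phi_{\bs}(p)$ list
$B\setminus\Phi_K(y)$ and $\ell(yz_{\bs}(p))=\ell(y)+p$ for all $p$.
So $\bs_{i-1}:=\bs$ is reduced and satisfies \eqref{triple}.
\end{proof}

\section{The classification of convex orders}

\begin{lem}\label{max}
Every real convex set $B\subset\De_{J+}$ lies in $\De_J(w,-)$ for some
$w\in\fW_J$.
\end{lem}

\begin{proof}
By C(i), the set $\{\bar\be\mid\be\in B\}$ is closed under addition in
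$\fD_J$. It contains no two opposite roots, for otherwise $B$ would
contain an imaginary root. Apply (F4).
\end{proof}

The sets $\De_J(w,-)$ are biconvex and pairwise incomparable, so they are
exactly the maximal real biconvex sets.

\begin{thm}[{\cite[Theorem 7.3]{I1}}]\label{split}
Take $w\in\fW_J$, a convex order on $\De_J(w,-)$, any total order on
$\pim$, and an opposite convex order on $\De_J(w,+)$. Their concatenation
\[
 \De_J(w,-)\prec\pim\prec\De_J(w,+)
\]
is a convex order on $\De_{J+}$. Every convex order on $\De_{J+}$ arises
from exactly one such choice.
\end{thm}

\begin{proof}
The three blocks are the subsets of $\De_{J+}$ on which the form
$f=f_\emptyset$ from the proof of Lemma \ref{nabla} is negative, zero and
positive. Let $\al=\be+\ga$ in $\De_{J+}$, with $\be\prec\ga$ not both
imaginary. If $\be$ and $\ga$ lie in one block, so does $\al$, and
$\be\prec\al\prec\ga$ by hypothesis. Otherwise $f(\be)\le0\le f(\ga)$,
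with at least one strict inequality. Then either $\al$ lies in a later
block than $\be$, or both lie in the first block and CO(ii) applies.
In each case $\be\prec\al$. Symmetrically $\al\prec\ga$. This proves
CO(i), and CO(ii) is vacuous on $\De_{J+}$.

Conversely, take a convex order on $\De_{J+}$, a real root
$\be\in\De_{J+}$, and $k\in\N$. If $\be\prec\de$, then repeated use of
CO(i) gives $\be\prec\be+\de\prec\dots\prec\be+k\de\prec\de$. As
$\be+k\de$ lies between $\be$ and $k\de$, it follows that $\be\prec k\de$.
Likewise $\de\prec\be$ implies $k\de\prec\be$. So the real roots fall
into two sets with $B_-\prec\pim\prec B_+$.

Both sets are convex, by CO(i). By Lemma \ref{max},
$B_\pm\subset\str{P_\pm}$ for two positive systems $P_\pm$ of $\fD_J$.
These cover $\fD_J$, so $P_+=-P_-$ and both inclusions are equalities.
Thus $B_\pm=\De_J(w,\pm)$ for a unique $w$. If $\be\in B_-$ and
$\ga\notin B_-$, then $\be\prec\ga$; so CO(i) on $\De_{J+}$ yields CO(ii)
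as well as CO(i) on $B_-$. The same argument for the reversed order
applies to $B_+$.
\end{proof}

\begin{defn}\label{order}
For $\tau=(K_\bullet,y_\bullet,\bs_\bullet)\in\mathcal T_n(J,w)$, put
\[
 \be_{i,p}:=w^{K_{i-1}}y_{i-1}\phi_{\bs_{i-1}}(p)
 \qquad(1\le i\le n,\ p\in\N).
\]
By \eqref{triple} and Proposition \ref{row}, each root of
$M=\De_J(w,-)$ occurs exactly once in this list. Let $\preceq_\tau$ be
the total order on $M$ given by the lexicographic order of the pairs
$(i,p)$. It is of $n$-row type, with rows $C_i\setminus C_{i-1}$.
\end{defn}

\begin{thm}[{\cite[Theorem 7.9]{I1}}]\label{main}
Let $\emptyset\ne J\subset\fI$ and $w\in\fW_J$. Then
$\tau\mapsto{\preceq_\tau}$ is a bijection from $\mathcal T(J,w)$ onto
the set of all convex orders on $\De_J(w,-)$. For $1\le n\le\sharp J$,
it carries $\mathcal T_n(J,w)$ onto the convex orders of $n$-row type.
\end{thm}

\begin{proof}
The initial segments of $\preceq_\tau$ are $M$ and the sets
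$C_{i-1}\cup\{\be_{i,1},\dots,\be_{i,p}\}$ with $p\ge0$. They are
biconvex by Lemma \ref{nabla} and Proposition \ref{row}. So
$\preceq_\tau$ is convex by Lemma \ref{segments}.

The order $\preceq_\tau$ determines its rows, and hence the chain
$(C_i)$. It therefore determines $(K_\bullet,y_\bullet)$ by Proposition
\ref{chains}, and $\bs_\bullet$ by Proposition \ref{row}. Thus the map is
injective.

Let $\preceq$ be any convex order on $M$. By CO(ii), $\be\prec\be+\de$
for every $\be\in M$. So $M$ is a finite union of increasing infinite
sequences. It is therefore well-ordered and has no greatest element.
Put $C_0=\emptyset$. As long as $C_{i-1}\ne M$, let $\be_{i,p}$ be the
$p$-th smallest element of $M\setminus C_{i-1}$, and put
\[
 C_i:=C_{i-1}\cup\{\be_{i,p}\mid p\in\N\}.
\]
All initial segments are biconvex by Lemma \ref{segments}. So
$C_i=\nabla(K_i,y_i)$ by Theorem \ref{shape}, and
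$K_{i-1}\supsetneq K_i$ by Lemma \ref{nabla}. The process thus ends with
$C_n=M$ for some $n\le\sharp J$. By Proposition \ref{chains},
$(K_\bullet,y_\bullet)\in\mathcal S_n(J,w)$. Proposition \ref{row},
applied to $C_{i-1}$ and $(\be_{i,p})_{p\in\N}$, gives
$\bs_{i-1}\in\mathcal W^\infty_{K_{i-1}}$ with
$\be_{i,p}=w^{K_{i-1}}y_{i-1}\phi_{\bs_{i-1}}(p)$. The resulting triple
$\tau$ satisfies \eqref{triple}, and $\preceq$ equals $\preceq_\tau$.
\end{proof}

\begin{exa}
In type $A_2^{(1)}$, put $\theta=\al_1+\al_2$. Let $s_0,s_1,s_2,r$ be the
reflections in $\de-\theta$, $\al_1$, $\al_2$, $\de-\al_1$. Take
$J=\{1,2\}$, $w=1$, $n=2$, $K_1=\{1\}$ and $y_1=r$. Then
\[
 C_1=\str{-\al_2}\cup\str{-\theta}\cup\{\de-\al_1\},
\]
whose full roots are $-\al_2$ and $-\theta$. The eventually periodic words
\[
 \bs_0=(s_0,s_2,\ s_1,s_2,s_0,\ s_1,s_2,s_0,\ \dots),\qquad
 \bs_1=(s_1,r,\ s_1,r,\ \dots)
\]
satisfy \eqref{triple}, and give the two rows
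\begin{gather*}
 \de-\theta\prec\de-\al_1\prec2\de-\theta\prec\de-\al_2
 \prec3\de-\theta\prec2\de-\al_2\prec\cdots\\
 \prec2\de-\al_1\prec3\de-\al_1\prec4\de-\al_1\prec\cdots.
\end{gather*}
\end{exa}

\begin{cor}[{\cite[Corollary 7.10]{I1}}]
Let $w_\circ$ be the longest element of $\fW$. The convex orders on
$\De_+$ correspond bijectively to the quadruples
$(w,\tau,\preceq_0,\tau')$, where $w\in\fW$,
$\tau\in\mathcal T(\fI,w)$, $\tau'\in\mathcal T(\fI,ww_\circ)$, and
$\preceq_0$ is a total order on $\pim$. The order attached to a quadruple
lists $\De_{\fI}(w,-)$ according to $\preceq_\tau$, then $\pim$ according
to $\preceq_0$, and then $\De_{\fI}(w,+)$ according to the reverse of
$\preceq_{\tau'}$.
\end{cor}

\begin{proof}
We have $\De_{\fI}(w,+)=\De_{\fI}(ww_\circ,-)$. Apply Theorems
\ref{split} and \ref{main} with $J=\fI$.
\end{proof}

\end{document}
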